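\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Dv}{div}

\title[Global Existence for the Navier-Stokes-Vlasov Equations]
{A Short Proof of Global Existence for the Incompressible Navier-Stokes-Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider an incompressible viscous fluid coupled by a drag force to a cloud of particles, in a bounded domain whose wall reflects the particles specularly. We give a short proof of the theorem of C.~Yu that this system has global weak solutions for large data in two and three dimensions. The approximate solutions come from a time-stepping scheme made of two linear problems, one solved by the Hahn-Banach theorem and the other by the Lax-Milgram lemma. No fixed point theorem, transport theory, higher moment or averaging lemma is used. The proof works in Lipschitz domains and gives the reflection law almost everywhere on the boundary.
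\end{abstract}

\maketitle

\section{Introduction}

Thin sprays and aerosols are commonly modeled by a kinetic equation for the droplets and by fluid equations for the surrounding gas, the two phases exchanging momentum through friction \cite{O,W}. With all physical constants equal to one, the basic incompressible model is the Navier-Stokes-Vlasov system
\begin{equation}
\label{system}
\begin{split}
&\bu_t+\bu\cdot\nabla\bu+\nabla p-\Delta\bu=-\int_{\R^d}(\bu-\bv)f\,d\bv,\qquad \Dv\bu=0,
\\&f_t+\bv\cdot\nabla_xf+\Dv_{\bv}((\bu-\bv)f)=0.
\end{split}
\end{equation}
Here $x$ lies in a bounded domain $\Om\subset\R^d$, $d=2,3$. The fluid has velocity $\bu(t,x)$ and pressure $p(t,x)$, and $f(t,x,\bv)\geq0$ is the density of particles with velocity $\bv\in\R^d$. We prescribe
\begin{equation}
\label{initial}
\bu|_{t=0}=\bu_0,\qquad f|_{t=0}=f_0,
\end{equation}
and, for $x\in\partial\Om$,
\begin{equation}
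\label{boundary}
\bu(t,x)=0,\qquad f(t,x,\bv)=f(t,x,\bv^*),\qquad \bv^*:=\bv-2(\bv\cdot\nu)\nu,
\end{equation}
where $\nu=\nu(x)$ is the outer unit normal.

Weak solutions for models of this type go back to Anoshchenko and Boutet de Monvel-Berthier \cite{AB}, and to Hamdache \cite{H} for a Stokes fluid. Boudin, Desvillettes, Grandmont and Moussa \cite{BDGM} solved \eqref{system} on the torus. Global existence for \eqref{system}--\eqref{boundary} is the main theorem of Yu \cite{Y}. Variable fluid density was later treated in \cite{WY}, and moving domains with absorbing walls in \cite{BGM}. Uniqueness in two dimensions, studied in \cite{Y,HMMM}, is a separate question which we do not address.

The proof in \cite{Y} truncates the drag force as in Mellet and Vasseur \cite{MV}, projects the fluid equation on a Galerkin space, and quotes the theory of linear transport with reflection \cite{BP,H}. It then propagates a fifth velocity moment, couples the two equations by Schauder's theorem, and takes two successive limits with the help of an averaging lemma. Recent work on related periodic models has a similar structure. Choi, Jung and Wr\'oblewska-Kami\'nska \cite{CJW} use two levels of approximation, Schauder's theorem and velocity averaging. Dechicha and Hmidi \cite{DH}, for a model with diffusion in $\bv$, need only one limit, but still use a truncation, higher moments and a contraction argument.

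Our purpose is to prove Yu's theorem without these tools. We discretize time with a step $h$, which is the only approximation parameter, and we treat transport and friction in turn. There are two observations.

First, an implicit step of free transport with specular reflection can be solved by a single application of the Hahn-Banach theorem. If the dominating functional is the integral of the positive part, then the extension gives at once the solution, its sign, its upper bound and its boundary values. No characteristics are involved, and uniqueness is not needed.

Second, friction can be discretized so that the coupling is linear and yet dissipative. Given $f$, we find the new fluid velocity $\bu$ from a coercive linear problem, and then we move each particle from $\bv$ to $\bv+h(\bu-\bv)$. The work done on both phases is computed with the same pair $(\bu,f)$, so the total energy decreases. The resulting dissipation controls both the drag force and the consistency error. Hence the energy inequality and the upper bound on $f$ are the only estimates required.

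Several ingredients are borrowed. Splitting the Vlasov equation into motions in $x$ and in $\bv$ is a standard numerical device \cite{CK}, used for the Vlasov-Stokes system in \cite{HKP}. Time discretization of the Navier-Stokes equations, with a lagged convecting field, is classical \cite[Chapter III]{T}. Muha and \v{C}ani\'c \cite{MC} used an energy-stable splitting to prove existence in fluid-structure interaction. Deducing weak solvability from an estimate on the adjoint is an old method, see Friedrichs \cite{F}; Lemma \ref{transport} is a one-sided $L^1$ form of it. The compactness argument for $\bu$ is Hopf's \cite{Ho}, and pairing strong convergence of $\bu$ with weak convergence of $f$ is usual in this subject, cf.\ \cite{BDGM}. What we contribute is the scheme formed by Lemmas \ref{transport} and \ref{friction}. The proof relies only on textbook functional analysis, the Sobolev and Rellich embeddings, and the divergence theorem.

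Section 2 introduces the energy and states the theorem. Section 3 constructs the scheme and passes to the limit.

\section{A Priori Estimates and the Main Result}

Let $\Om$ be a bounded Lipschitz domain with surface measure $\sigma$. We set $Q=\Om\times\R^d$ and $\Sigma=\partial\Om\times\R^d$; integrals over these sets are taken with respect to $dx\,d\bv$ and $d\sigma\,d\bv$. For a function $\eta$ on $\Sigma$ we write $\eta^*(x,\bv)=\eta(x,\bv^*)$. The scalar product and norm of $L^2(\Om)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Om;\R^d)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1_0$.

For $f\geq0$, the energy $E$ and the dissipation $D$ are given by
\begin{gather*}
F(f)=\int_Q\Big(1+\frac12|\bv|^2\Big)f,\qquad E(\bu,f)=\frac12\|\bu\|^2+F(f),\\
D(\bu,f)=\|\nabla\bu\|^2+\int_Qf|\bu-\bv|^2.
\end{gather*}
Smooth solutions satisfy $\frac{d}{dt}E+D=0$. These quantities control the drag force, including the part due to fast particles.

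\begin{Lemma}
\label{drag}
If $f\geq0$ and $F(f)$, $D(\bu,f)$ are finite, then for every $R\geq0$,
\begin{equation*}
\int_\Om\int_{|\bv|\geq R}f|\bu-\bv|\,d\bv\,dx\leq\left(\frac{F(f)\,D(\bu,f)}{1+R^2/2}\right)^{1/2}.
\end{equation*}
\end{Lemma}

\begin{proof}
The mass of $f$ in $\{|\bv|\geq R\}$ is at most $F(f)/(1+R^2/2)$. Apply the Cauchy-Schwarz inequality.
\end{proof}

We shall prove the following form of \cite[Theorem 2.1]{Y}.

\begin{Theorem}
\label{main}
Let $d=2,3$ and let $\Om\subset\R^d$ be a bounded Lipschitz domain. Assume that $\bu_0\in H$, $0\leq f_0\in L^\infty(Q)$ and $F(f_0)<\infty$. Then \eqref{system}--\eqref{boundary} has a global weak solution.
\end{Theorem}

\begin{Definition}
\label{weak}
A global weak solution is a pair $(\bu,f)$ with the following properties, the bounds being required for every $T>0$.
\begin{itemize}
\item $\bu\in L^\infty(0,T;H)\cap L^2(0,T;V)$.
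\item $0\leq f\in L^\infty((0,T)\times Q)$ and $(1+|\bv|^2)f\in L^\infty(0,T;L^1(Q))$.
\item For all $\psi\in C^1_c([0,\infty);V\cap L^\infty(\Om))$,
\begin{equation}
\label{weakNS}
\begin{split}
\int_0^\infty\Big[-(\bu,\psi_t)&+(\bu\cdot\nabla\bu,\psi)+(\nabla\bu,\nabla\psi)\\
&+\int_Qf(\bu-\bv)\cdot\psi\Big]dt=(\bu_0,\psi(0)).
\end{split}
\end{equation}
\item There is a function $\gamma$ with $0\leq\gamma\in L^\infty((0,T)\times\Sigma)$ and $\gamma=\gamma^*$ a.e., such that for all $\phi\in C_c^\infty([0,\infty)\times\R^{2d})$,
\begin{equation}
\label{weakV}
\begin{split}
\int_0^\infty\!\!\int_Qf\big(\phi_t+\bv\cdot\nabla_x\phi&+(\bu-\bv)\cdot\nabla_{\bv}\phi\big)\,dt\\
&+\int_Qf_0\,\phi(0)=\int_0^\infty\!\!\int_\Sigma\gamma\phi\,\bv\cdot\nu\,dt.
\end{split}
\end{equation}
\item For almost every $t>0$,
\begin{equation}
\label{energy}
E(\bu(t),f(t))+\int_0^tD(\bu,f)\,ds\leq E_0:=E(\bu_0,f_0).
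\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}
Identity \eqref{weakV} is Green's formula. It determines $\gamma$, which is by definition the trace of $f$ (cf.\ \cite{M}), so the reflection law holds almost everywhere. If $\phi=\phi^*$ on $\Sigma$, the right side vanishes and we recover the usual weak form of the specular problem. Test functions on $[0,T]$ that vanish at $t=T$ are admitted after a cutoff in time. In \eqref{weakNS}, smooth divergence-free fields vanishing on $\partial\Om$ are admitted, because $V=\{\bw\in H^1_0:\Dv\bw=0\}$ in a bounded Lipschitz domain \cite[Chapter I, Theorem 1.6]{T}.
\end{Remark}

\begin{Remark}
The hypotheses on the data are left implicit in \cite[Theorem 2.1]{Y}. Ours only ask that the data lie in the spaces where the solution is sought. In the arXiv version of \cite{Y}, the energy inequality is printed with the weight $1+|\bv|^2$ and with the dissipation integrated up to $T$ instead of $t$. We have corrected these misprints. The multiplier actually used in the proof of \cite[Lemma 2.1]{Y} is $1+\frac12|\bv|^2$, and the other weight would leave in the balance the term $\int_Qf(\bu-\bv)\cdot\bv$, which has no sign.
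\end{Remark}

\section{The Existence of Weak Solutions}

\subsection{Approximation Scheme}

Fix $0<h\leq\frac12$. The transport step consists in solving $f+h\,\bv\cdot\nabla_xf=g$ with specular reflection.

\begin{Lemma}
\label{transport}
Let $0\leq g\leq M$ on $Q$, with $F(g)<\infty$. There exist $f$ on $Q$ and $\gamma=\gamma^*$ on $\Sigma$, both with values in $[0,M]$, such that $F(f)=F(g)$ and
\begin{equation}
\label{step1}
\int_Qf(\phi-h\,\bv\cdot\nabla_x\phi)+h\int_\Sigma\gamma\phi\,\bv\cdot\nu=\int_Qg\phi
\qquad\text{for all }\phi\in C_c^\infty(\R^{2d}).
\end{equation}
\end{Lemma}

\begin{proof}
Give $\Sigma_+=\{(x,\bv)\in\Sigma:\bv\cdot\nu>0\}$ the measure $d\mu=h\,\bv\cdot\nu\,d\sigma\,d\bv$. The map $\bv\mapsto\bv^*$ is an isometry that reverses the sign of $\bv\cdot\nu$. Therefore
\begin{equation}
\label{fold}
h\int_\Sigma\eta\,\bv\cdot\nu=\int_{\Sigma_+}(\eta-\eta^*)\,d\mu
\end{equation}
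for every bounded measurable $\eta$ with bounded support. On $X=L^1(Q)\times L^1(\Sigma_+,\mu)$ consider the sublinear functional
\begin{equation*}
P(a,b)=M\int_Qa^++M\int_{\Sigma_+}b^+\,d\mu,\qquad s^+:=\max(s,0),
\end{equation*}
and for $\phi\in C_c^\infty(\R^{2d})$ put
\begin{equation*}
A\phi=(\phi-h\,\bv\cdot\nabla_x\phi,\ \phi-\phi^*)\in X.
\end{equation*}
The function $\phi^+$ is Lipschitz, with $\nabla_x\phi^+=1_{\{\phi>0\}}\nabla_x\phi$ a.e. The divergence theorem and \eqref{fold} give
\begin{equation*}
\int_Q\phi^+=\int_Q1_{\{\phi>0\}}(\phi-h\,\bv\cdot\nabla_x\phi)+\int_{\Sigma_+}\big(\phi^+-(\phi^*)^+\big)\,d\mu.
\end{equation*}
Since $r^+-s^+\leq(r-s)^+$, it follows that
\begin{equation}
\label{key}
\int_Qg\phi\leq M\int_Q\phi^+\leq P(A\phi).
\end{equation}

Applying \eqref{key} to $\pm\phi$, we see that $A\phi=0$ implies $\int_Qg\phi=0$. Thus $\ell(A\phi)=\int_Qg\phi$ defines a linear functional on the range of $A$, and $\ell\leq P$ there. By the Hahn-Banach theorem, $\ell$ extends linearly to $X$ with $\ell\leq P$. The inequalities
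\begin{equation*}
-P(-a,-b)\leq\ell(a,b)\leq P(a,b)
\end{equation*}
show that $\ell$ is positive and has norm at most $M$. As the dual of $L^1$ is $L^\infty$,
\begin{equation*}
\ell(a,b)=\int_Qfa+\int_{\Sigma_+}\gamma b\,d\mu\qquad\text{with }0\leq f\leq M,\quad0\leq\gamma\leq M.
\end{equation*}
Extend $\gamma$ to $\Sigma$ by $\gamma=\gamma^*$. In view of \eqref{fold} with $\eta=\gamma\phi$, the identity $\ell(A\phi)=\int_Qg\phi$ is \eqref{step1}.

Finally, let $\theta\in C_c^\infty(\R^d)$ be radial, and take $\phi=\theta(\bv)$ for $x$ near $\overline\Om$. Then $A\phi=(\theta,0)$, so $\int_Qf\theta=\int_Qg\theta$. Letting $\theta\geq0$ increase to $1+\frac12|\bv|^2$ gives $F(f)=F(g)$.
\end{proof}

The friction step updates the fluid and the velocities of the particles.

\begin{Lemma}
\label{friction}
Let $\bw\in V$ and $0\leq f\leq M$, with $F(f)<\infty$. There exist $\bu\in V$ and $g$, with $0\leq g\leq(1-h)^{-d}M$, such that
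\begin{gather}
\frac1h(\bu-\bw,\psi)+(\bw\cdot\nabla\bu,\psi)+(\nabla\bu,\nabla\psi)+\int_Qf(\bu-\bv)\cdot\psi=0,
\label{step2}\\
\int_Qg\phi=\int_Qf\,\phi\big(x,\bv+h(\bu-\bv)\big)
\label{step3}
\end{gather}
for all $\psi\in V\cap L^\infty(\Om)$ and all Borel functions $\phi$ that are bounded or nonnegative. Moreover,
\begin{equation}
\label{onestep}
E(\bu,g)+h\Big(1-\frac h2\Big)D(\bu,f)\leq E(\bw,f).
\end{equation}
\end{Lemma}

\begin{proof}
Let $W$ be the Hilbert space of those $\psi\in V$ for which
\begin{equation*}
\|\psi\|_W^2=\|\nabla\psi\|^2+\int_Qf|\psi|^2<\infty.
\end{equation*}
It contains $V\cap L^\infty(\Om)$. The bilinear form
\begin{equation*}
\frac1h(\bu,\psi)+(\bw\cdot\nabla\bu,\psi)+(\nabla\bu,\nabla\psi)+\int_Qf\,\bu\cdot\psi
\end{equation*}
is continuous on $W$ because $V\subset L^4(\Om)$, and coercive because $(\bw\cdot\nabla\bu,\bu)=0$. The linear form $\frac1h(\bw,\psi)+\int_Qf\,\bv\cdot\psi$ is continuous on $W$ because $F(f)<\infty$. The Lax-Milgram lemma gives $\bu\in W$ satisfying \eqref{step2} for all $\psi\in W$. Define
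\begin{equation*}
g(x,\bv)=(1-h)^{-d}f\Big(x,\frac{\bv-h\bu(x)}{1-h}\Big).
\end{equation*}
Then \eqref{step3} is an affine change of variables in $\bv$, for each fixed $x$.

Take $\psi=h\bu$ in \eqref{step2} and $\phi=1+\frac12|\bv|^2$ in \eqref{step3}. We obtain
\begin{align*}
\frac12\|\bu\|^2-\frac12\|\bw\|^2+h\|\nabla\bu\|^2&\leq-h\int_Qf(\bu-\bv)\cdot\bu,\\
F(g)-F(f)&=h\int_Qf(\bu-\bv)\cdot\bv+\frac{h^2}2\int_Qf|\bu-\bv|^2,
\end{align*}
where all integrals are finite since $\bu\in W$. Adding the two lines gives \eqref{onestep}.
\end{proof}

We now alternate the two steps. Choose $\bu_{0,h}\in V$ with $\|\bu_{0,h}\|\leq\|\bu_0\|$ and $\bu_{0,h}\to\bu_0$ in $H$ as $h\to0$. Start from $\bu^{-1}=\bu_{0,h}$ and $g^0=f_0$. For $k=0,1,2,\dots$, apply Lemma \ref{transport} to $g^k$ to get $(f^k,\gamma^k)$, and then Lemma \ref{friction} to $(\bu^{k-1},f^k)$ to get $(\bu^k,g^{k+1})$. In both we take $M=(1-h)^{-dk}\|f_0\|_{L^\infty}$. Put
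\begin{equation*}
(\bu_h,f_h,\gamma_h)(t)=(\bu^k,f^k,\gamma^k)\qquad\text{for }kh\leq t<(k+1)h,
\end{equation*}
and $\bu_h(t)=\bu_{0,h}$ for $-h\leq t<0$.

\begin{Proposition}
\label{scheme}
For every $t\geq0$ we have
\begin{gather}
0\leq f_h(t),\,\gamma_h(t)\leq e^{2dt}\|f_0\|_{L^\infty},
\label{sup}\\
E(\bu_h(t),f_h(t+h))+\Big(1-\frac h2\Big)\int_0^tD(\bu_h,f_h)\,ds\leq E_0,
\label{energyh}\\
\frac12\|\bu_h(t-h)\|^2+F(f_h(t))\leq E_0,\qquad\int_0^\infty D(\bu_h,f_h)\,ds\leq2E_0.
\label{bounds}
\end{gather}
Furthermore, for all $\phi\in C_c^\infty([0,\infty)\times\R^{2d})$,
\begin{equation}
\label{vlasovh}
\begin{split}
\int_0^\infty\!\!\int_Qf_h&\left[\frac{\phi(t+h,x,\bv+h(\bu_h-\bv))-\phi(t,x,\bv)}{h}+\bv\cdot\nabla_x\phi\right]dt\\
&+\frac1h\int_0^h\!\!\int_Qf_0\,\phi\,dt=\int_0^\infty\!\!\int_\Sigma\gamma_h\phi\,\bv\cdot\nu\,dt.
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
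The bound \eqref{sup} follows from $(1-h)^{-1}\leq e^{2h}$. Since $F(f^k)=F(g^k)$ for all $k$, we have $E(\bu^{-1},f^0)\leq E_0$, and \eqref{onestep} reads
\begin{equation*}
E(\bu^k,f^{k+1})+h\Big(1-\frac h2\Big)D(\bu^k,f^k)\leq E(\bu^{k-1},f^k).
\end{equation*}
Summation gives \eqref{energyh} and \eqref{bounds}. For \eqref{vlasovh}, write \eqref{step1} for $(f^k,\gamma^k,g^k)$ with the test function $\phi(t)$, integrate over $kh\leq t<(k+1)h$, and sum in $k$. By \eqref{step3}, the right sides add up to
\begin{equation*}
\int_0^h\!\!\int_Qf_0\,\phi\,dt+\int_0^\infty\!\!\int_Qf_h\,\phi\big(t+h,x,\bv+h(\bu_h-\bv)\big)\,dt.
\end{equation*}
It remains to divide by $h$ and rearrange.
\end{proof}

\subsection{Passing to the Limit as $h\to0$}

All limits are taken along a sequence $h\to0$, from which we extract subsequences without changing notation. Constants do not depend on $h$.

\medskip
\noindent\emph{Step 1: Compactness.}
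Let $(e_i)\subset\mathcal V$ be an orthonormal basis of $H$. We take $\psi=e_i$ in \eqref{step2}, bound the convection term by $\|\bu^{k-1}\|\,\|\nabla\bu^k\|\,\|e_i\|_{L^\infty}$, and use Lemma \ref{drag} with $R=0$. By \eqref{bounds},
\begin{equation*}
|(\bu^k-\bu^{k-1},e_i)|\leq C_i\,h\,D(\bu^k,f^k)^{1/2}.
\end{equation*}
Summing in $k$ and using the Cauchy-Schwarz inequality and \eqref{bounds} again, we get
\begin{equation}
\label{equi}
|(\bu_h(t)-\bu_h(s),e_i)|\leq C_i'\,(|t-s|+h)^{1/2},\qquad s,t\geq0.
\end{equation}
After a diagonal extraction, $(\bu_h(t),e_i)$ converges for all $i$ and all rational $t\geq0$, and hence for all $t\geq0$ by \eqref{equi}. So $\bu_h(t)$ has a weak limit $\bu(t)$ in $H$ for every $t$. By \eqref{bounds}, also $\bu_h\rightharpoonup\bu$ in $L^2(0,\infty;V)$.

The unit ball of $V$ is precompact in $H$, so the expansion in the basis $(e_i)$ converges uniformly on it. That is, for each $\varepsilon>0$ there is $N$ such that
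\begin{equation*}
\|\bw\|^2\leq\sum_{i\leq N}(\bw,e_i)^2+\varepsilon\|\nabla\bw\|^2\qquad\text{for all }\bw\in V.
\end{equation*}
Apply this to $\bu_h(t)-\bu(t)$ and integrate over $(0,T)$. The finite sum tends to zero by dominated convergence, and the last term is at most $C\varepsilon$. Thus, for every $T$,
\begin{equation}
\label{strong}
\bu_h\to\bu\quad\text{and}\quad\bu_h(\cdot-h)\to\bu\qquad\text{in }L^2((0,T)\times\Om).
\end{equation}
The second limit follows from the first, by \eqref{bounds} and the continuity of translations in $L^2$.

By \eqref{sup} we may assume that, for every $T$, $f_h\rightharpoonup f$ and $\gamma_h\rightharpoonup\gamma$ weakly star in $L^\infty((0,T)\times Q)$ and $L^\infty((0,T)\times\Sigma)$. The limits are nonnegative, and $\gamma=\gamma^*$ because the reflection preserves $d\sigma\,d\bv$. Since translations are continuous in $L^1$, the functions $f_h(\cdot+h)$ also converge weakly star to $f$.

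On $K=(0,T)\times\Om\times\{|\bv|<R\}$, both $\bu_h-\bv$ and $|\bu_h-\bv|^2$ converge strongly in $L^1$, by \eqref{strong}. Hence, for all $T$, $R$ and $\xi\in L^\infty(K;\R^d)$,
\begin{equation}
\label{products}
\begin{split}
\int_Kf_h(\bu_h-\bv)\cdot\xi&\to\int_Kf(\bu-\bv)\cdot\xi,\\
\int_Kf_h|\bu_h-\bv|^2&\to\int_Kf|\bu-\bv|^2.
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 2: The energy inequality.}
For $0<a<b$, averaging \eqref{energyh} over $(a,b)$ gives
\begin{equation*}
\frac1{b-a}\int_a^bE(\bu_h(t),f_h(t+h))\,dt+\Big(1-\frac h2\Big)\int_0^aD(\bu_h,f_h)\,dt\leq E_0.
\end{equation*}
Restrict the velocity integrals to $|\bv|<R$, which can only decrease the left side. Let $h\to0$, using Step 1 and the weak lower semicontinuity of $\int_0^a\|\nabla\bu_h\|^2dt$. Then let $R\to\infty$ by monotone convergence. The result is
\begin{equation*}
\frac1{b-a}\int_a^bE(\bu,f)\,dt+\int_0^aD(\bu,f)\,dt\leq E_0.
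\end{equation*}
Letting $b\downarrow a$ proves \eqref{energy} at every Lebesgue point of $E(\bu,f)$. Together with \eqref{sup}, this gives all the bounds in Definition \ref{weak}.

\medskip
\noindent\emph{Step 3: The Vlasov equation.}
Let $\phi$ be as in \eqref{weakV}, vanishing for $t\geq T$. By Taylor's formula, for all $\bz\in\R^d$,
\begin{equation*}
\left|\frac{\phi(t+h,x,\bv+h\bz)-\phi(t,x,\bv)}h-\phi_t-\bz\cdot\nabla_{\bv}\phi\right|\leq C_\phi\,h\,(1+|\bz|^2)\,1_{\{t\leq T\}}.
\end{equation*}
Take $\bz=\bu_h-\bv$. Replacing the quotient in \eqref{vlasovh} by $\phi_t+(\bu_h-\bv)\cdot\nabla_{\bv}\phi$ causes an error of at most
\begin{equation*}
C_\phi\,h\int_0^T\!\!\int_Qf_h\big(1+|\bu_h-\bv|^2\big)\,dt\leq C_\phi\,h\,(T+2)E_0.
\end{equation*}
After this replacement all integrands are supported in a fixed bounded set. The weak star convergence of $f_h$ and $\gamma_h$, together with \eqref{products}, yields \eqref{weakV}.

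\medskip
\noindent\emph{Step 4: The Navier-Stokes equations.}
Let $\psi$ be as in \eqref{weakNS}, vanishing for $t\geq T$. We test \eqref{step2} with $\psi(t)$, integrate in $t$, and move the difference quotient onto $\psi$:
\begin{equation*}
\begin{split}
\int_0^T\Big[-\Big(\bu_h,\frac{\psi(t+h)-\psi(t)}h\Big)&+(\bu_h(t-h)\cdot\nabla\bu_h,\psi)+(\nabla\bu_h,\nabla\psi)\\
&+\int_Qf_h(\bu_h-\bv)\cdot\psi\Big]dt=\frac1h\int_0^h(\bu_{0,h},\psi)\,dt.
\end{split}
\end{equation*}
The right side tends to $(\bu_0,\psi(0))$. The first three terms on the left tend to those of \eqref{weakNS}, by \eqref{strong}, the weak convergence of $\nabla\bu_h$ and the boundedness of $\psi$. In the drag term, the part $|\bv|<R$ converges by \eqref{products}. By Lemma \ref{drag} and \eqref{bounds}, the part $|\bv|\geq R$ is at most
\begin{equation*}
\frac{2E_0\sqrt T}{R}\,\|\psi\|_{L^\infty}
\end{equation*}
in absolute value, and by \eqref{energy} the same bound holds for $(\bu,f)$. Letting $h\to0$ and then $R\to\infty$ gives \eqref{weakNS}. This completes the proof of Theorem \ref{main}. \qed

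\end{document}
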